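\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}

\title{Levi-spherical Schubert varieties via the opposite Borel subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
Gao--Hodges--Yong and Can--Saha determined which Schubert varieties in $G/B$ are spherical for a Levi subgroup. We give a one-page proof of their theorem, in all Lie types, from the Bruhat decomposition and a dimension count. The same method bounds the multiplicities in the restriction of a Demazure module to a Levi subgroup.
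\end{abstract}
\maketitle

\section{Introduction}

\subsection{History and motivation}
A normal variety with an action of a connected reductive group is \emph{spherical} if some orbit of a Borel subgroup is open. This condition is the geometric counterpart of multiplicity-freeness in representation theory; when the group is a torus, it defines toric varieties. Schubert varieties are a natural place to look for examples, since each one is acted on by a Levi subgroup of its stabilizer.

P.~Karuppuchamy \cite{K} showed that the toric Schubert varieties are those indexed by products of distinct simple reflections. R.~Hodges--A.~Yong \cite{HY} posed the corresponding problem for Levi subgroups. It was solved for $GL_n$ by Y.~Gao--R.~Hodges--A.~Yong \cite{GHY1} using Demazure characters, and then in all types by the same authors \cite{GHY2} and, independently, by M.~B.~Can--P.~Saha \cite{CS}. Y.~Gao--R.~Hodges \cite{GH} refined the answer to a formula for the least codimension of a Borel orbit. More recently, J.~Min \cite{M} treated the partial flag varieties of $GL_n$ by means of Lakshmibai--Seshadri paths.

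The purpose of this paper is to give a simpler proof of the classification in \cite{GHY2,CS}.

\subsection{Background}
Fix a connected reductive group $G$ over $\C$ and opposite Borel subgroups $B,B^-$ meeting in a maximal torus $T$. Write $U^-$ for the unipotent radical of $B^-$, $\Delta$ for the simple roots determined by $B$, and $W$ for the Weyl group, with simple reflections $s_\beta$ ($\beta\in\Delta$) and length function $\ell$. The \emph{Schubert variety} of $w\in W$ is
\[X_w=\overline{BwB/B}\subseteq G/B.\]

A subset $I\subseteq\Delta$ determines a subgroup $W_I=\langle s_\beta:\beta\in I\rangle$ with longest element $w_0(I)$, a parabolic subgroup $P_I=BW_IB$, and a Levi subgroup $L_I\supseteq T$ of $P_I$. Put
\[U_I^-=L_I\cap U^-,\qquad B_I^-=U_I^-T.\]
Then $B_I^-$ is the Borel subgroup of $L_I$ opposite to $L_I\cap B$. The group $P_I$ preserves $X_w$ exactly when $I$ is contained in the \emph{left descent set}
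\[\mathcal D_L(w)=\{\beta\in\Delta:\ell(s_\beta w)<\ell(w)\}.\]

\begin{definition}[\cite{HY}]
For $I\subseteq\mathcal D_L(w)$, call $X_w$ \emph{$L_I$-spherical} if a Borel subgroup of $L_I$ has an open orbit in $X_w$.
\end{definition}

Normality is omitted because it holds for every Schubert variety \cite{RR}. The Borel subgroups of all the Levi subgroups of $P_I$ are conjugate under $P_I$, so any one of them may be used to test the condition. We will use $B_I^-$.

\subsection{The main result}
Let $I\subseteq\mathcal D_L(w)$. Write $w=vd$, where $v\in W_I$ and $d$ is the shortest element of $W_Iw$. Since $\ell(v'd)=\ell(v')+\ell(d)$ for all $v'\in W_I$ \cite[\S2.4]{BB}, every $\beta\in I$ is a left descent of $v$. Hence $v=w_0(I)$, that is,
\begin{equation}\label{eq:additive}
d=w_0(I)w\quad\text{and}\quad\ell(w)=\ell(w_0(I))+\ell(d).
\end{equation}

\begin{definition}[\cite{GHY1,GHY2}]
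For $I\subseteq\mathcal D_L(w)$, call $w$ \emph{$I$-spherical} if $w_0(I)w$ is a (possibly empty) product of distinct simple reflections, in other words a standard Coxeter element of some $W_J$.
\end{definition}

\begin{theorem}[{\cite[Theorem~1.3]{GHY2}, \cite{CS}}]\label{thm:main}
For every $w\in W$ and $I\subseteq\mathcal D_L(w)$,
\[X_w\text{ is $L_I$-spherical}\iff w\text{ is $I$-spherical}.\]
\end{theorem}

The closest earlier argument is that of \cite{GHY2}. It constructs a slice in the open cell of $X_w$, identifies the slice with the open cell of $X_d$ under a twisted torus action, and compares orbits and stabilizers of $L_I\cap B$ with those of $T$. It then appeals to the toric classification \cite{K}, and to the theorem of M.~Brion \cite{Br} and E.~B.~Vinberg \cite{V} that a spherical variety has finitely many Borel orbits. In \cite{GH} this comparison is developed into a bijection of orbits. In \cite{CS} the case $\dim(L_I\cap B)=\dim X_w$ is settled first, and the proof is then adapted to the general case.

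We keep the guiding idea of \cite{GHY2}: the unipotent part of the Borel subgroup accounts for $w_0(I)$, and the torus must account for $d$. The simplification comes from using $B_I^-$ together with products of negative simple root subgroups. These products are classical. They give an affine chart of the Bott--Samelson resolution \cite{D}, and they are basic to total positivity \cite{L,BZ}. In these coordinates the weights of $T$ are, up to sign, the letters of a reduced word for $d$. Moreover, both implications need only that the parametrization has dense image. Thus we use no slice, no injectivity statement, no stabilizer computation and no theory of spherical varieties. The toric classification is recovered as the case $I=\emptyset$.

\subsection{Organization}
Section~\ref{sec:ex} shows the argument in two examples. The whole proof of Theorem~\ref{thm:main} is Lemma~\ref{lem:dense} together with the first part of Section~\ref{sec:proof}. The rest of that section recovers the formula of \cite{GH}, and Section~\ref{sec:dem} treats Demazure modules.

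\section{Examples of Theorem~\ref{thm:main}}\label{sec:ex}
Here the simple roots are labeled $\alpha_1,\alpha_2,\ldots$, and $s_i=s_{\alpha_i}$.

\begin{ex}[$A_2$]
Take $G=GL_3$ and $w=s_1s_2s_1$, so that $X_w=G/B$. With $y_i(a)=1+aE_{i+1,i}$, a general flag is represented by
\[y_1(a)y_2(b)y_1(c)=\begin{pmatrix}1&0&0\\a+c&1&0\\bc&b&1\end{pmatrix}.\]
If $I=\emptyset$, then $d=s_1s_2s_1$ repeats a letter. The torus rescales $a$ and $c$ by the same factor, so it preserves $a/c$ and has no open orbit. If $I=\{\alpha_1\}$, then $d=s_2s_1$. Now $U_I^-$ translates $a$, while $T$ rescales $b$ and $c$ independently. The flags with $bc\neq0$ form an open $B_I^-$-orbit.
\end{ex}

\begin{ex}[$D_4$, {cf.~\cite[Example~2.3]{GHY2}}]
Let $\alpha_2$ be the trivalent node, $I=\{\alpha_2,\alpha_3\}$ and $w=(s_3s_2s_3)(s_4s_2s_1s_2)$. Then $\dim X_w=7$. A general $B_I^-$-orbit gets three dimensions from $U_I^-$ and one from each of the three different letters of $d=s_4s_2s_1s_2$. It has codimension one, and $X_w$ is not $L_I$-spherical.
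\end{ex}

\section{A dominant morphism}\label{sec:dense}
For $\beta\in\Delta$, write $P_\beta=P_{\{\beta\}}$. The group $U^-_{\{\beta\}}$ is the root subgroup $U_{-\beta}$, and there is an isomorphism $y_\beta:\C\to U_{-\beta}$ with
\begin{equation}\label{eq:root}
t\,y_\beta(a)\,t^{-1}=y_\beta(\beta(t)^{-1}a)\qquad(t\in T,\ a\in\C).
\end{equation}
We use two textbook facts about the Bruhat decomposition \cite[Chapter~8]{S}.
\begin{itemize}
\item[(A)] For $v,v'\in W$ we have $\dim X_v=\ell(v)$, and $(BvB)(Bv'B)=Bvv'B$ if $\ell(vv')=\ell(v)+\ell(v')$.
\item[(B)] For $K\subseteq\Delta$, the big cell $Bw_0(K)B$ and its translate $U_K^-B$ are dense in $P_K$, and $\dim U_K^-=\ell(w_0(K))$.
\end{itemize}

Let $I\subseteq\mathcal D_L(w)$, and choose a reduced word $s_{\beta_1}\cdots s_{\beta_k}$ for $d=w_0(I)w$. Define
\[f:U_I^-\times\C^k\longrightarrow G/B,\qquad f(u,a)=u\,y_{\beta_1}(a_1)\cdots y_{\beta_k}(a_k)B.\]

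\begin{lemma}\label{lem:dense}
The image of $f$ is a dense subset of $X_w$.
\end{lemma}

\begin{proof}
It suffices to show that, in $G$,
\begin{equation}\label{eq:closures}
\overline{BwB}=\overline{P_IP_{\beta_1}\cdots P_{\beta_k}}=\overline{U_I^-U_{-\beta_1}\cdots U_{-\beta_k}B}.
\end{equation}
By continuity, the closure of a product of subsets of $G$ does not change when a factor is replaced by a dense subset of it. By \eqref{eq:additive} and (A),
\[BwB=(Bw_0(I)B)(Bs_{\beta_1}B)\cdots(Bs_{\beta_k}B),\]
so (B) gives the first equality. For the second, use (B) from left to right: replace $P_I$ by $U_I^-B$ and absorb $B$ into $P_{\beta_1}$, then replace $P_{\beta_1}$ by $U_{-\beta_1}B$ and absorb $B$ into $P_{\beta_2}$, and so on.
\end{proof}

\section{Proof of the main result}\label{sec:proof}
Let $T$ act on $\C^k$ by $t\cdot a=(\beta_1(t)^{-1}a_1,\ldots,\beta_k(t)^{-1}a_k)$. By \eqref{eq:root} we have $tf(u,a)=f(tut^{-1},t\cdot a)$ for $t\in T$. Also $u'f(u,a)=f(u'u,a)$ for $u'\in U_I^-$. Hence the orbit of $f(u,a)$ under $B_I^-=U_I^-T$ is
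\begin{equation}\label{eq:orbit}
B_I^-f(u,a)=f\bigl(U_I^-\times(T\cdot a)\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
($\Leftarrow$) Write $d=s_{\beta_1}\cdots s_{\beta_k}$ with the $\beta_i$ distinct. This word is reduced, since each root $s_{\beta_1}\cdots s_{\beta_{i-1}}(\beta_i)$ has coefficient $1$ on $\beta_i$ and so is positive. Use it to define $f$. Distinct simple roots are linearly independent characters of $T$, so $T\cdot(1,\ldots,1)=(\C^*)^k$. By \eqref{eq:orbit}, the set $f(U_I^-\times(\C^*)^k)$ is a single $B_I^-$-orbit. It is dense in $X_w$ by Lemma~\ref{lem:dense}. Like every orbit, it is open in its closure \cite[Lemma~2.3.3]{S}.

($\Rightarrow$) Define $f$ using any reduced word for $d$. By Lemma~\ref{lem:dense}, the open $B_I^-$-orbit contains some point $f(u,a)$. By \eqref{eq:additive}, (A), (B) and \eqref{eq:orbit},
\[\dim U_I^-+k=\dim X_w=\dim B_I^-f(u,a)\leq\dim U_I^-+\dim(T\cdot a).\]
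Thus $\dim(T\cdot a)=k$. If $\beta_i=\beta_j$ for some $i\neq j$, then $T$ would rescale $a_i$ and $a_j$ by the same factor, and $T\cdot a$ would lie in a hyperplane of $\C^k$. So the $\beta_i$ are distinct.
\end{proof}

This proof applies unchanged over any algebraically closed field, which is the generality of \cite{CS}. With a little more dimension theory, \eqref{eq:orbit} also gives the Gao--Hodges formula.

\begin{proposition}[{\cite[Theorem~1.6]{GH}}]
Let $r$ be the number of different roots among $\beta_1,\ldots,\beta_k$. The least codimension of a $B_I^-$-orbit in $X_w$ is $k-r$.
\end{proposition}

\begin{proof}
The morphism $f:U_I^-\times\C^k\to X_w$ is dominant, and its source and target are irreducible of the same dimension. So there is a nonempty open set $\Omega\subseteq X_w$ over which its fibers are finite. Orbit dimension is lower semicontinuous, so after shrinking $\Omega$ we may assume that the orbit of each of its points has maximal dimension. Choose $(u,a)\in f^{-1}(\Omega)$ with $a\in(\C^*)^k$; then $\dim(T\cdot a)=r$. The restriction of $f$ to the irreducible variety $U_I^-\times(T\cdot a)$ has a nonempty finite fiber. Hence the orbit \eqref{eq:orbit} has dimension $\dim U_I^-+r=\dim X_w-(k-r)$.
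\end{proof}

\section{Application to Demazure modules}\label{sec:dem}
Let $V_\lambda$ be the irreducible $G$-module of highest weight $\lambda$, with highest weight vector $v_\lambda$. The \emph{Demazure module} $V_\lambda^w$ is the linear span of $BwB\,v_\lambda$. Linear subspaces are closed, so for $A\subseteq G$ the span of $Av_\lambda$ depends only on $\overline A$. In particular, \eqref{eq:closures} shows that $V_\lambda^w$ is an $L_I$-module when $I\subseteq\mathcal D_L(w)$.

It is well known that Demazure modules are spanned by monomials in lowering operators applied to $v_\lambda$; see, e.g., \cite{Ka}. The following proof is a variant of that observation.

\begin{theorem}\label{thm:bound}
Let $I\subseteq\mathcal D_L(w)$, and let $s_{\beta_1}\cdots s_{\beta_k}$ be a reduced word for $w_0(I)w$. The multiplicity in $V_\lambda^w$ of the irreducible $L_I$-module of highest weight $\mu$ (with respect to $L_I\cap B$) is at most
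\[\#\{m\in\mathbb Z_{\geq0}^k:\ m_1\beta_1+\cdots+m_k\beta_k=\lambda-\mu\}.\]
\end{theorem}

\begin{proof}
Let $Q$ be the largest quotient of $V_\lambda^w$ on which $U_I^-$ acts trivially. Each irreducible $L_I$-summand contributes exactly its highest weight line to $Q$. So the multiplicity in question is the dimension of the $\mu$-weight space of $Q$.

Write $y_{\beta_i}(z)=\exp(zF_i)$, where $F_i$ is a root vector of weight $-\beta_i$. By \eqref{eq:closures}, the vectors
\[y_{\beta_1}(a_1)\cdots y_{\beta_k}(a_k)v_\lambda=\sum_{m\in\mathbb Z_{\geq0}^k}\frac{a_1^{m_1}\cdots a_k^{m_k}}{m_1!\cdots m_k!}\,F_1^{m_1}\cdots F_k^{m_k}v_\lambda\qquad(a\in\C^k)\]
lie in $V_\lambda^w$, and their images span $Q$. The sum is finite, and the values of a vector-valued polynomial have the same span as its coefficients. Therefore $Q$ is spanned by the images of the vectors $F_1^{m_1}\cdots F_k^{m_k}v_\lambda$, which have weights $\lambda-\sum_im_i\beta_i$.
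\end{proof}

The next statement was deduced in \cite{GHY2} from the characterization of spherical varieties by sections of line bundles. Here it follows without reference to sphericality of $X_w$.

\begin{corollary}[{\cite[Corollary~5.2]{GHY2}}]
If $w$ is $I$-spherical, then every Demazure module $V_\lambda^w$ is multiplicity-free over $L_I$.
\end{corollary}

\begin{proof}
Take the $\beta_i$ in Theorem~\ref{thm:bound} to be distinct. They are then linearly independent, so $\sum_im_i\beta_i=\lambda-\mu$ has at most one solution.
\end{proof}

\end{document}
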